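\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Diao's theorem]{A short proof of Diao's theorem on the union of positive diagonal binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal{Q}$ be a set of primes of positive lower relative density. We give a short proof that the forms $x^2+py^2$, with $p\in\mathcal{Q}$ and $p\leq \log X(\log\log X)$, together represent a positive proportion of the integers up to $X$. For primes congruent to $1$ modulo $4$ this is a theorem of Diao. The tools are Poisson summation, quadratic Gauss sums and reciprocity, and the Brun--Titchmarsh inequality.
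\end{abstract}

\maketitle

\section{Introduction}

By classical work of Landau \cite{La} for $z=1$, and of Bernays \cite{Be} in general, a fixed form $x^2+zy^2$ with $z\geq 1$ takes asymptotically $\kappa_z X(\log X)^{-1/2}$ values up to $X$. Many such forms are therefore needed to cover a positive proportion of the integers. Hanson and Vaughan \cite{HV} proved by the circle method that those with $z\leq \log X(\log\log X)$ are enough. Diao \cite{Di} found a shorter argument, in which $z$ may be confined to any positive proportion of the primes congruent to $1$ modulo $4$.

Later, Green and Soundararajan \cite{GS} showed that when all $z$ are allowed, the threshold lies at $(\log X)^{\log 2+o(1)}$. Their proof, like Diao's, goes through class group $L$-functions. It is considerably longer, and it works with particular sets of primes.

This paper gives a simpler proof of Diao's theorem. For a set $\mathcal{Q}$ of primes, put $S_\mathcal{Q}(Z)=\mathcal{Q}\cap[1,Z]$ and
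\[
N_\mathcal{Q}(X,Z)=\#\{n\leq X:\ n=x^2+py^2 \text{ for some } p\in S_\mathcal{Q}(Z) \text{ and } x,y\in\ZZ\}.
\]

\begin{theorem}\label{main}
Let $\delta>0$, and let $\mathcal{Q}$ be a set of primes with $\#S_\mathcal{Q}(Z)\geq\delta Z/\log Z$ for all large $Z$. If $X$ is sufficiently large and $Z=\log X(\log\log X)$, then
\[
N_\mathcal{Q}(X,Z)\gg\delta X,
\]
with an absolute implied constant.
\end{theorem}

This contains \cite[Theorem 1]{Di}, and it needs no condition modulo $4$.

\subsection{Preliminaries}
Throughout, $X$ is large and $Z=\log X(\log\log X)$, so that $Z/\log Z\sim\log X$. We set
\[
M=\tfrac12\sqrt{X},\qquad Y=M/\sqrt{Z},\qquad S=\mathcal{Q}\cap(\sqrt{Z},Z],\qquad P=\#S.
\]
Then $Y>Z^2$. The hypothesis on $\mathcal{Q}$ and Chebyshev's bound give
\begin{equation}\label{sizeP}
\delta\log X\ll P\ll\log X.
\end{equation}
Let $R(n)$ count the solutions of $n=x^2+py^2$ with
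\[
p\in S,\qquad M/2<x\leq M,\qquad x\equiv1\md{4},\qquad 1\leq y\leq Y/2.
\]
This function is supported on $n\leq X$, and $\sum_n R(n)\gg PMY$. As in \cite{Di}, we apply the Cauchy--Schwarz inequality, which yields
\begin{equation}\label{CS}
N_\mathcal{Q}(X,Z)\sum_n R(n)^2\gg (PMY)^2.
\end{equation}

For $p\in S$, let $\chi_p(d)$ be the Jacobi symbol $(\frac{p}{d})$ if $d$ is odd, and $0$ if $d$ is even. The second moment is controlled by the non-negative quantities
\[
f(d)=\Big(\sum_{p\in S}\chi_p(d)\Big)^2.
\]

\begin{prop}\label{moment}
We have
\[
\sum_n R(n)^2\ll Y^2\Big(P\log X+\sum_{d\leq M}\frac{f(d)}{d}\Big).
\]
\end{prop}

\begin{prop}\label{character}
We have
\[
\sum_{d\leq M}\frac{f(d)}{d}\ll P\log X.
\]
\end{prop}

Inserting these two bounds into \eqref{CS} and using \eqref{sizeP}, we get
\[
N_\mathcal{Q}(X,Z)\gg M^2P/\log X\gg\delta X,
\]
which is Theorem \ref{main}.

\subsection{General strategy}
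The second moment counts solutions of $x^2+py^2=u^2+qv^2$. In \cite{Di}, the case $p=q$ is quoted from Blomer and Granville \cite{BG}. The case $p\neq q$ is treated there with $L$-functions of biquadratic fields, genus theory, a convexity bound and Perron's formula. We use only the fact that $b=(x+u)/2$ divides $py^2-qv^2$. The modulus $b$ is barely larger than the range of $y$ and $v$, so Poisson summation leaves very few frequencies, and Parseval's identity handles all pairs $p,q$ at once.

A sum like the one in Proposition \ref{character} is estimated in \cite[Section 4]{Di}, by means of the Siegel--Walfisz theorem, an inequality of Elliott, and Heath-Brown's quadratic large sieve \cite{HB}. Here the Brun--Titchmarsh inequality deals with $d\leq\sqrt{Z}$, and periodicity deals with $d>Z^2$. The range in between needs no further input: a comparison of Euler products shows that it contributes at most a constant times as much as the first range.

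\begin{remark}
The individual devices are classical. Detecting an equation through divisors is in the spirit of the $\delta$-method of Duke, Friedlander and Iwaniec \cite{DFI}. The estimate \eqref{small} is a variant of the large sieve inequality for primes of Bombieri and Davenport \cite{BD}, and the second inequality in \eqref{rankin} is Rankin's trick. For uniform bounds on general quadric surfaces, which we do not need, see Browning and Heath-Brown \cite{BHB}.
\end{remark}

\begin{notation}
The letters $p$ and $q$ always denote elements of $S$. We write $e(t)=e^{2\pi it}$, and $\overline{c}$ for the inverse of $c$ modulo $d$. A star restricts a sum to reduced residue classes. All implied constants are absolute.
\end{notation}

\section{Proof of Proposition \ref{moment}}

Let $w(t)=(\sin\pi t/\pi t)^2$ be the Fej\'er kernel. It is non-negative, it is at least $4/\pi^2$ for $|t|\leq1/2$, and its Fourier transform is $\widehat{w}(\xi)=\max(0,1-|\xi|)$. Define
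\[
\theta(\alpha)=\sum_{y\in\ZZ}w(y/Y)\,e(\alpha y^2),\qquad F(\alpha)=\sum_{p}\theta(p\alpha).
\]
We recall Gauss's evaluation (see \cite[Chapter 3]{IK}): for odd $d\geq1$ and $(c,d)=1$,
\[
\sum_{r\md{d}}e\Big(\frac{cr^2}{d}\Big)=\varepsilon_d\Big(\frac{c}{d}\Big)\sqrt{d},
\]
where $\varepsilon_d\in\{1,i\}$ depends only on $d$.

\begin{lemma}\label{poisson}
For odd $d\geq1$ and $(c,d)=1$, we have
\[
\theta(c/d)=\varepsilon_d\Big(\frac{c}{d}\Big)\frac{Y}{\sqrt{d}}
\bigg(1+2\sum_{1\leq k<d/Y}\Big(1-\frac{kY}{d}\Big)e\Big(-\frac{\overline{4c}\,k^2}{d}\Big)\bigg).
\]
\end{lemma}

\begin{proof}
Poisson summation in each class $y\equiv r\md{d}$ gives
\[
\theta(c/d)=\frac{Y}{d}\sum_{k\in\ZZ}\widehat{w}\Big(\frac{kY}{d}\Big)\sum_{r\md{d}}e\Big(\frac{cr^2+kr}{d}\Big).
\]
Now use $cr^2+kr\equiv c(r+\overline{2c}\,k)^2-\overline{4c}\,k^2\md{d}$ and Gauss's evaluation.
\end{proof}

Take a solution of $x^2+py^2=u^2+qv^2$ counted by $\sum_nR(n)^2$. Since $x\equiv u\equiv 1\md{4}$, the number $b=(x+u)/2$ is an odd integer in $(M/2,M]$, and
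\[
2b(x-u)=qv^2-py^2.
\]
Thus $py^2\equiv qv^2\md{b}$, and $b,p,q,y,v$ determine $x$ and $u$. We insert the weights $w(y/Y)w(v/Y)$, extend $y$ and $v$ to all integers, and detect the congruence with additive characters. This gives
\begin{equation}\label{farey}
\sum_nR(n)^2\ll\sum_{\substack{M/2<b\leq M\\ b\text{ odd}}}\frac1b\sum_{h\md{b}}|F(h/b)|^2
\leq\sum_{\substack{d\leq M\\ d\text{ odd}}}\frac2d\ \sideset{}{^*}\sum_{a\md{d}}|F(a/d)|^2.
\end{equation}
In the last step we wrote $h/b=a/d$ in lowest terms; each $d$ divides at most $M/d$ values of $b$, and $1/b<2/M$.

Write $F(a/d)=F_1(a/d)+F_2(a/d)$, where $F_1$ collects the primes $p\nmid d$ and $F_2$ the primes $p\mid d$. As $|F|^2\leq2|F_1|^2+2|F_2|^2$, we may treat the two parts separately.

\medskip
\noindent\emph{The primes not dividing $d$.}
Put $m=-\overline{4a}$. Lemma \ref{poisson} with $c=ap$ shows that
\[
|F_1(a/d)|=\frac{Y}{\sqrt{d}}\,\bigg|\sum_p\chi_p(d)
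+2\sum_{p\nmid d}\ \sum_{1\leq k<d/Y}\chi_p(d)\Big(1-\frac{kY}{d}\Big)e\Big(\frac{m\overline{p}k^2}{d}\Big)\bigg|.
\]
The frequencies $\overline{p}k^2$ in the double sum are non-zero and pairwise distinct modulo $d$. Indeed, if this sum is not empty, then $d>Y>Z^2$, while every $k$ is less than $M/Y=\sqrt{Z}$. So $d\nmid k^2$, and a congruence $\overline{p}k^2\equiv\overline{q}j^2\md{d}$ between two frequencies forces the equality $qk^2=pj^2$, whence $p=q$ and $k=j$.

The double sum has at most $Pd/Y$ terms. Letting $m$ run over all classes modulo $d$ and applying Parseval's identity, we obtain
\[
\sideset{}{^*}\sum_{a\md{d}}|F_1(a/d)|^2\leq Y^2\Big(f(d)+\frac{4Pd}{Y}\Big).
\]
The contribution of $F_1$ to \eqref{farey} is therefore
\[
\ll Y^2\sum_{d\leq M}\frac{f(d)}{d}+PMY.
\]
This is acceptable, because $MY=Y^2\sqrt{Z}\ll Y^2\log X$.

\medskip
\noindent\emph{The primes dividing $d$.}
If $p\mid d$, then the reduced denominator of $ap/d$ is $d/p<M/\sqrt{Z}=Y$. The sum over $k$ in Lemma \ref{poisson} is then empty, and so $|\theta(ap/d)|=Y\sqrt{p/d}$. Hence the contribution of $F_2$ to \eqref{farey} is
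\[
\ll Y^2\sum_{d\leq M}\frac1d\Big(\sum_{p\mid d}\sqrt{p}\Big)^2
\ll Y^2\log X\sum_{p,q}\frac{\sqrt{pq}}{\operatorname{lcm}(p,q)}.
\]
In the last sum the terms $p=q$ give $P$. The others give at most $4P$, since $\sum_pp^{-1/2}\leq\sum_{j\leq P}j^{-1/2}\leq2\sqrt{P}$. Proposition \ref{moment} follows. \qed

\section{Proof of Proposition \ref{character}}

\noindent\emph{The range $d\leq\sqrt{Z}$.}
The Brun--Titchmarsh inequality \cite[Theorem 2]{MV} states that for $1\leq b<Z$, each reduced class modulo $b$ contains at most
\[
\frac{2Z}{\varphi(b)\log(Z/b)}
\]
primes up to $Z$. Let $b\leq\sqrt{Z}$ be odd. Every $p\in S$ is coprime to $b$, and the symbols $(\frac{\cdot}{d})$, for square-free $d\mid b$, induce distinct characters modulo $b$. By orthogonality,
\begin{align*}
\sum_{d\mid b}\mu^2(d)f(d)&\leq\sum_{\psi\md{b}}\Big|\sum_p\psi(p)\Big|^2\\
&=\varphi(b)\,\#\{(p,q):p\equiv q\md{b}\}\leq\frac{4PZ}{\log Z}\ll P\log X.
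\end{align*}
Now sum over the odd $b\leq\sqrt{Z}$. Each odd $d\leq\sqrt{Z}$ divides at least $\sqrt{Z}/(3d)$ of them, so $\sum_{d\leq\sqrt{Z}}\mu^2(d)f(d)/d\ll P\log X$. Any odd $d\leq\sqrt{Z}$ can be written as $d_0k^2$ with $d_0$ square-free, and $f(d)=f(d_0)$ because no $p\in S$ divides $k$. Since $\sum k^{-2}$ converges, we conclude that
\begin{equation}\label{small}
\sum_{d\leq\sqrt{Z}}\frac{f(d)}{d}\ll P\log X.
\end{equation}

\medskip
\noindent\emph{Extension to $d\leq Z^2$.}
For real $s>1$, consider the convergent series
\[
\mathcal{D}(s)=\sum_{d=1}^\infty\frac{f(d)}{d^{s}}=\sum_{p,q}L(s,\chi_p\chi_q).
\]
Define $\eta$ by $Z^{\eta/2}=8$, so that $0<\eta\leq1$. For a real Dirichlet character $\chi$, the Euler product over primes $\ell$ shows that $L(s,\chi)>0$ for $s>1$, and that
\[
\frac{L(1+\eta,\chi)}{L(1+2\eta,\chi)}
=\prod_{\ell}\frac{1-\chi(\ell)\ell^{-1-2\eta}}{1-\chi(\ell)\ell^{-1-\eta}}
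\leq\frac{\zeta(1+\eta)}{\zeta(1+2\eta)}\leq\Big(1+\frac1\eta\Big)\,2\eta\leq4.
\]
Here we used that each factor is largest when $\chi(\ell)=1$, and that $1/t\leq\zeta(1+t)\leq1+1/t$ for $t>0$. Summing over $p,q$, and then using $f(d)\geq0$, we find
\begin{equation}\label{rankin}
\mathcal{D}(1+\eta)\leq4\mathcal{D}(1+2\eta)\leq4\sum_{d\leq\sqrt{Z}}\frac{f(d)}{d}+4Z^{-\eta/2}\,\mathcal{D}(1+\eta).
\end{equation}
The last term is $\frac12\mathcal{D}(1+\eta)$ and can be moved to the left, so \eqref{small} gives $\mathcal{D}(1+\eta)\ll P\log X$. As $d^\eta\leq8^4$ for $d\leq Z^2$, it follows that
\begin{equation}\label{middle}
\sum_{d\leq Z^2}\frac{f(d)}{d}\leq8^4\,\mathcal{D}(1+\eta)\ll P\log X.
\end{equation}

\medskip
\noindent\emph{The range $d>Z^2$.}
Expanding the square, we have
\[
\sum_{Z^2<d\leq M}\frac{f(d)}{d}=\sum_{p,q}\ \sum_{Z^2<d\leq M}\frac{\chi_p(d)\chi_q(d)}{d}.
\]
For $p=q$ the inner sum is $O(\log X)$. For $p\neq q$, quadratic reciprocity shows that $\chi_p\chi_q$ is a non-principal character modulo $4pq$. Its sum over any interval is thus at most $4Z^2$ in absolute value, and the inner sum is $O(1)$ by partial summation. The total is $O(P\log X+P^2)$, which is $O(P\log X)$ by \eqref{sizeP}. Together with \eqref{middle}, this proves Proposition \ref{character}, and with it Theorem \ref{main}. \qed

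\end{document}
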